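\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf\normalsize THE FAILURE OF THE STRONG 3-D INVISCID LIMIT UNDER SLIP
BOUNDARY CONDITIONS. A PROOF BY HELICITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beir\~ao da Veiga and Crispo proved that a smooth Euler flow in a ball need not
keep its vorticity normal to the wall, and hence that the strong inviscid limit
under slip boundary conditions fails. We give a short proof of this theorem. The
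slip conditions force the helicity density $u\cdot\om$ to vanish on the wall,
whereas its initial rate of change there is twice the scalar product of the
vorticity and the centripetal acceleration. The argument needs no curvilinear
coordinates. It applies to every smooth datum which satisfies the slip
conditions and whose vorticity is not identically zero on the wall. This covers
the whole original family of counter-examples, and also the field
$(2-|x|^2)(-x_2,x_1,0)$.
\end{abstract}

\section{Introduction}

A number of papers have asked in which norms, as $\nu\to0$, the solutions of the
Navier-Stokes equations
\begin{equation}\label{ns}
\left\{
\begin{array}{l}
\pa_t u^\nu+(u^\nu\cdot\nabla)u^\nu-\nu\Delta u^\nu+\nabla\pi^\nu=0,\\
\dive u^\nu=0,\\
u^\nu(0)=u_0,
\end{array}
\right.
\end{equation}
with the slip conditions
\begin{equation}\label{slip}
u^\nu\cdot n=0,\qquad \om^\nu\times n=0\qquad\text{on }\Ga,
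\end{equation}
approach the solution of the Euler equations
\begin{equation}\label{euler}
\left\{
\begin{array}{l}
\pa_t u+(u\cdot\nabla)u+\nabla\pi=0,\\
\dive u=0,\\
u(0)=u_0,
\end{array}
\right.
\end{equation}
with the single condition
\begin{equation}\label{flux}
u\cdot n=0\qquad\text{on }\Ga.
\end{equation}
Here $\Ga$ is the boundary of a smooth domain $\Om\subset\R^3$, $n$ is its outer
unit normal, and $\om^\nu$, $\om$, $\om_0$ are the curls of $u^\nu$, $u$, $u_0$.
As in \cite{missed}, a datum $u_0\in C^\infty(\overline\Om)$ is called
\emph{admissible} if it is divergence free and satisfies \eqref{slip}. If $\Om$
is bounded and $u_0$ is admissible, then \eqref{euler}, \eqref{flux} has a
unique solution $u\in C^\infty(\overline\Om\times[0,T])$ for some $T>0$; see
\cite{EM}. Below, $u$ always denotes this solution.

\vspace{0.2cm}

When the boundary is flat, convergence holds in Sobolev norms of high order
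\cite{XX,sharp,BCG}. Beir\~ao da Veiga and Crispo \cite{negative} discovered
that this is false in a ball. They observed that strong convergence would pass
the condition $\om\times n=0$ on to the Euler flow, which would force the vector
\begin{equation}\label{old}
\curl(u_0\times\om_0)\times n
\end{equation}
to vanish on $\Ga$. By computing in spherical coordinates, they found data for
which it does not vanish. In \cite{missed} they gave a second proof, for general
domains. There \eqref{old} is evaluated in coordinates built from parallel
surfaces and lines of curvature, and the data come from a solenoidal extension
and a div-curl system. That calculation is written for non-umbilical points, so
it leaves the ball aside. Chen, Li and Qian \cite[Section 6]{CLQ} later gave an
intrinsic geometric proof, which starts from the same reduction.

\vspace{0.2cm}

The purpose of this note is to show that the vector \eqref{old} need not be
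computed. We keep the idea, due to \cite{negative}, of differentiating in time
at $t=0$, but apply it to the scalar $u\cdot\om$. This scalar obeys the
classical local balance of helicity \cite{Moffatt}, in which the shape of the
wall plays no role. The geometry then enters through one fact: a particle moving
on the unit sphere with velocity $u$ has normal acceleration $-|u|^2$. The
resulting formula \eqref{key} corresponds to one component of the main identity
of \cite{missed}, so what is offered as new is the way of reaching it.

\vspace{0.2cm}

The two statements below contain Theorems 1.1 and 1.2 of \cite{negative}.

\begin{theorem}\label{main}
Let $\Om=\{x\in\R^3:|x|<1\}$.
\begin{itemize}
\item[a)] If $u_0$ is admissible and $\om_0$ is not identically zero on $\Ga$,
then there are $P\in\Ga$ and $t_0\in(0,T]$ such that
\[
\om(P,t)\times n\neq0\qquad\text{for every }t\in(0,t_0].
\]
\item[b)] These hypotheses hold for an explicit family of data (see Theorem
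\ref{family}), which includes all the counter-examples of \cite{negative}.
\end{itemize}
\end{theorem}

\begin{theorem}\label{limit}
Let $\Om$ and $u_0$ be as in Theorem \ref{main} a). Let $X=W^{s,q}(\Om)$ with
$q\geq1$ and $s>1+\frac1q$, or let $X=W^{2,1}(\Om)$. For every $t_1\in(0,T]$
there is a $c>0$, independent of $\nu$, such that the solutions of \eqref{ns},
\eqref{slip} satisfy
\[
\|u^\nu-u\|_{L^1(0,t_1;X)}\geq c .
\]
In particular, no sequence of them converges to $u$ in $L^1(0,t_1;X)$.
\end{theorem}

\begin{remark}
The hypothesis on $\om_0$ cannot be dropped, since a vorticity which vanishes on
$\Ga$ at $t=0$ vanishes there at all times; see \cite[Lemma 3.3]{BS}. It is also
remarked in \cite{BS}, on the basis of the work of Beir\~ao da Veiga and Crispo,
that this exceptional class is essentially optimal.
\end{remark}

\emph{Plan of the paper}: Section \ref{reduction} contains the helicity
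argument, which gives Theorem \ref{main} a) and Theorem \ref{limit}. Section
\ref{examples} supplies the explicit data.

\section{Reduction to a condition on the initial vorticity}\label{reduction}

Set $H=u\cdot\om$ and $D=\pa_t+u\cdot\nabla$. The curl of \eqref{euler} is
$D\om=(\om\cdot\nabla)u$. Since
$\frac12\nabla|u|^2=(u\cdot\nabla)u+u\times\om$, we have
\[
u\cdot D\om=\om\cdot\tfrac12\nabla|u|^2=\om\cdot(u\cdot\nabla)u .
\]
Adding $\om\cdot Du$ gives the helicity balance, in the form
\begin{equation}\label{helicity}
\pa_tH+u\cdot\nabla H=\om\cdot\big(\pa_tu+2\,(u\cdot\nabla)u\big)
\qquad\text{in }\overline\Om\times[0,T].
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} a)]
On the unit sphere $n=x$. Differentiate $u\cdot x=0$ in time, and also along the
tangent vector $u$. This gives
\begin{equation}\label{centripetal}
x\cdot\pa_tu=0,\qquad x\cdot(u\cdot\nabla)u=-|u|^2\qquad\text{on }\Ga .
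\end{equation}
By admissibility, $\om_0=\lambda x$ on $\Ga$, where $\lambda=\om_0\cdot n$. So
at $t=0$ the function $H$ vanishes on $\Ga$, and so does its tangential
derivative $u\cdot\nabla H$. By \eqref{helicity} and \eqref{centripetal},
\begin{equation}\label{key}
\pa_tH=-2\,\lambda\,|u_0|^2\qquad\text{on }\Ga,\text{ at }t=0 .
\end{equation}

Take a small closed spherical cap on which $\lambda\neq0$. By Stokes' theorem,
the circulation of $u_0$ around its rim is the integral of $\lambda$ over the
cap, which is not zero. Hence $u_0(P)\neq0$ at some point $P$ of the rim (a
similar observation is made in \cite[Section 3]{missed}). Now $H(P,0)=0$ and
$\pa_tH(P,0)\neq0$, so $H(P,t)\neq0$ on some interval $(0,t_0]$. Since $u(P,t)$
is tangent to $\Ga$, the vector $\om(P,t)$ is not normal to $\Ga$ at any of
these times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
The trace operator is bounded from $W^{\sigma,q}(\Om)$ to $L^1(\Ga)$ if
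$\sigma>\frac1q$, and also if $\sigma=q=1$; see \cite{Gagliardo,Grisvard}. Thus
$\|\curl v\times n\|_{L^1(\Ga)}\leq C\|v\|_X$ for $v\in X$. Choose
$v=u(t)-u^\nu(t)$, use \eqref{slip}, and integrate in time:
\[
C\,\|u^\nu-u\|_{L^1(0,t_1;X)}\geq\int_0^{t_1}\!\!\int_\Ga|\om\times n|\,dS\,dt .
\]
The right-hand side does not depend on $\nu$. It is positive by Theorem
\ref{main} a) and the continuity of $\om$.
\end{proof}

Weak convergence in $L^1(0,t_1;X)$ is excluded as well. Indeed, the fields with
$\curl v\times n=0$ on $\Ga\times(0,t_1)$ form a closed, hence weakly closed,
subspace which does not contain $u$.

Only the following task is left.

\begin{problem}\label{problem}
Find admissible fields in the unit ball whose curl is different from zero at
some boundary point.
\end{problem}

\section{The counter-examples}\label{examples}

We solve Problem \ref{problem} with the classical toroidal fields. Write
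$r=|x|$, and let $\Delta_\Ga$ be the Laplace-Beltrami operator of $\Ga$, so that
$\Delta=\pa_r^2+2\,\pa_r+\Delta_\Ga$ at $r=1$.

\begin{theorem}\label{family}
For $\psi\in C^\infty(\overline\Om)$, set
\begin{equation}\label{toroidal}
u_0=x\times\nabla\psi .
\end{equation}
\begin{itemize}
\item[i)] If $\psi+\pa_r\psi=0$ on $\Ga$, then $u_0$ is admissible.
\item[ii)] If $\psi$ is not constant on $\Ga$, then $\om_0$ is not identically
zero on $\Ga$.
\end{itemize}
\end{theorem}

\begin{proof}
The field $u_0=-\curl(\psi x)$ is divergence free and orthogonal to $x$. The
formula for the curl of a cross product gives
\begin{equation}\label{curl}
\om_0=x\,\Delta\psi-2\,\nabla\psi-(x\cdot\nabla)\nabla\psi
=x\,\Delta\psi-\nabla(\psi+x\cdot\nabla\psi).
\end{equation}
In case i) the function $\psi+x\cdot\nabla\psi$ vanishes on $\Ga$. Its gradient
is therefore normal to $\Ga$, and so is $\om_0$.

For ii), note that \eqref{curl} gives
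$\om_0\cdot n=\Delta\psi-2\,\pa_r\psi-\pa_r^2\psi=\Delta_\Ga\psi$ on $\Ga$, and
that the only harmonic functions on the sphere are the constants.
\end{proof}

The counter-examples of \cite{negative} are the fields \eqref{toroidal} with
$\psi=h(r)\,g(x/r)$. There $h$ and $g$ are smooth, $h$ vanishes near $r=0$, $g$
is not constant and vanishes near the poles, and $h(1)=-h'(1)\neq0$. Such a
$\psi$ satisfies the hypotheses of both i) and ii). This completes the proof of
Theorem \ref{main}.

\vspace{0.2cm}

The remaining remarks are not needed for the theorems.

\begin{remark}
The choice $\psi=(|x|^2-2)\,x_3$ gives a counter-example which can be checked
without any of the above:
\[
u_0=(2-|x|^2)\,(-x_2,x_1,0),\qquad \om_0=2x_3\,x+4\,(1-|x|^2)\,(0,0,1).
\]
The datum is visibly admissible. Moreover
$(u_0\cdot\nabla)u_0=-(2-|x|^2)^2(x_1,x_2,0)$, so the curl of \eqref{euler}
yields $\pa_t\om|_{t=0}=-4x_3\,u_0$. On $\Ga$ this vector is tangent, and it
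vanishes only at the poles and on the equator. This agrees with \eqref{key},
since $\lambda=2x_3$.
\end{remark}

\begin{remark}
The same reasoning gives all of \eqref{old}. Let $v(x)$ be a smooth field
tangent to $\Ga$. Since
$v\cdot(\om\cdot\nabla)u-\om\cdot(v\cdot\nabla)u=\om\cdot(\om\times v)=0$, we
have
\[
D(v\cdot\om)=\om\cdot\big((u\cdot\nabla)v+(v\cdot\nabla)u\big).
\]
On $\Ga$, at $t=0$, this reads $v\cdot\pa_t\om=-2\lambda\,u_0\cdot v$. So the
tangential part of $\curl(u_0\times\om_0)$ is $-2\lambda u_0$. With
$\lambda=h(1)\,\Delta_\Ga g$, this gives the componentwise assertions of
\cite[Theorem 3.1]{negative}.
\end{remark}

\begin{remark}
Counter-examples in an arbitrary smooth bounded domain, first obtained in
\cite{missed}, follow too. The second formula in \eqref{centripetal} becomes
$n\cdot(u\cdot\nabla)u=-\kappa\,|u|^2$, where $\kappa$ is the normal curvature
of $\Ga$ in the direction of $u$. Hence \eqref{key} becomes
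$\pa_tH=-2\,\kappa\,\lambda\,|u_0|^2$. To obtain data, take a smooth $\rho$ with
$\rho=0$ and $\nabla\rho=n$ on $\Ga$, and put
\[
v=\nabla\rho\times\nabla\psi,\qquad w=\curl v,\qquad
u_0=v+\tfrac12\curl(\rho^2w).
\]
Then $\dive u_0=0$, and on $\Ga$
\[
u_0=n\times\nabla\psi,\qquad
\om_0=w+n\times(n\times w)=(w\cdot n)\,n=(\Delta_\Ga\psi)\,n .
\]
So $u_0$ is admissible for every smooth $\psi$. The tangential gradient of
$\psi$ and the value of $\Delta_\Ga\psi$ can be prescribed independently at a
point. We can therefore arrange that $\kappa\,\lambda\,|u_0|^2\neq0$ at any
given point where some normal curvature is non-zero, and every compact $\Ga$ has
such points.
\end{remark}

\end{document}
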